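\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hm}{\widehat m}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hP}{\widehat P}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[Hodge numbers and bounds for the microlocal multiplicity]{Hodge numbers and sharp bounds for the microlocal multiplicity of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The microlocal multiplicity of a realizable matroid is the dimension of a Morse group of the intersection complex of its Schubert variety. We compute the Hodge numbers of this group by a formula that makes sense for all matroids. For connected matroids we prove optimal lower and upper bounds for each of these numbers, and we classify the matroids of extremal multiplicity. We also show that the numbers cannot increase under specialization.
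\end{abstract}

\maketitle

\section{Introduction}
A matroid invariant of geometric origin is often the dimension of a vector space with further structure. That structure can suggest inequalities which remain true without a realization. This paper finds such a structure, and such inequalities, for the microlocal multiplicity introduced by Yiyu Wang \cite{W}.

Let $V\subset\mathbb C^E$ be a $d$-dimensional subspace lying in no coordinate hyperplane, with hyperplane arrangement $\mathcal A$ and matroid $M$. The matroid Schubert variety $Y_{\mathcal A}$ is the closure of $V$ in $(\PP^1)^E$. The microlocal multiplicity $m_M$ is the coefficient of the cotangent fiber at $\infty^E$ in the characteristic cycle of $\IC_{Y_{\mathcal A}}$. For any loopless matroid $M$ of rank $d$, put
\begin{equation}\label{def}
m_M(t)=(-1)^d\sum_{F\in\mathcal L(M)}(1+t)^{\rk F}\chi_{M^F}\Big(\frac t{1+t}\Big)P_{M_F}(t)=\sum_ph_p(M)t^p .
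\end{equation}
Here $\mathcal L(M)$ is the lattice of flats, $\chi$ and $P$ are the characteristic and Kazhdan--Lusztig polynomials, and $M^F$ and $M_F$ are the localization and the contraction. We put $m_M(t)=0$ if $M$ has a loop.

The main theorem of \cite{W} says that $m_M=m_M(1)$ in the realizable case, and this equation defines $m_M$ in general. Our first result identifies every coefficient.

\begin{theorem}\label{hodge}
Suppose that $M$ has rank $d\ge2$ and is realized by a complex arrangement $\mathcal A$. The Morse group of $\IC_{Y_{\mathcal A}}$ at a general covector at $\infty^E$ is a pure Hodge structure of weight $d$, with Hodge numbers $h^{p,d-p}=h_p(M)$.
\end{theorem}

Wang conjectured that $m_M\ge0$ for every matroid, with equality exactly when there is a Boolean summand. Since $m_M(t)$ is multiplicative under direct sums, this is a question about connected matroids. For these we find the optimal bounds. No realization is assumed.

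\begin{theorem}\label{bounds}
Let $M$ be a connected matroid of rank $d\ge2$ on $n$ elements. Then $h_0(M)=0$, $h_p(M)=h_{d-p}(M)$, and
\[
\binom{d-1}{p-1}\ \le\ h_p(M)\ \le\ \binom{n-1}{p-1}\binom{n-p-1}{d-p}=h_p(U_{d,n})\qquad(1\le p\le d/2).
\]
Consequently
\[
2^{d-1}-\binom{d-1}{\lfloor (d-1)/2\rfloor}\ \le\ m_M\ \le\ m_{U_{d,n}} .
\]
In the last line, equality holds on the left if and only if the simplification of $M$ is the matroid of the graph $K_{1,1,d-1}$ or $K_{2,d-1}$. It holds on the right if and only if $M$ is uniform.
\end{theorem}

Matroids of rank one have $m_M=0$. So the conjecture follows in full, with Boolean summands understood up to simplification.

\begin{corollary}
Every loopless matroid satisfies $m_M\ge0$, with equality if and only if $M$ has a connected component of rank one.
\end{corollary}

The upper bound is a case of a semicontinuity theorem. Call $N$ a \emph{specialization} of $M$ if the base polytope $\mathcal P(N)$ is a face of a regular subdivision of $\mathcal P(M)$ into matroid polytopes. This includes all degenerations of linear subspaces over any field.

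\begin{theorem}\label{special}
If $N$ is a specialization of $M$, then the coefficients of $m_M(t)-m_N(t)$ are nonnegative and unimodal. In particular, $m_M\ge m_{M^F}m_{M_F}$ for every flat $F$.
\end{theorem}

Uniform matroids also maximize the Kazhdan--Lusztig and $Z$-polynomials, by a recent theorem of Cao, Hu and Mao \cite{CHM}. The signs in \eqref{def} prevent a termwise use of their result. The matroid of $K_{1,1,d-1}$ is Gedeon's thagomizer matroid \cite{Ge}. Our main combinatorial inputs are the nonnegativity of Kazhdan--Lusztig coefficients, due to Braden, Huh, Matherne, Proudfoot and B.~Wang \cite{BHMPW}, and the deletion formula of Braden and Vysogorets \cite{BV}.

Section 2 collects background, and Section 3 proves Theorem \ref{hodge}. The remaining sections are independent of Section 3. Section 4 gives two positive recursions for $m_M(t)$. We use them to prove Theorem \ref{special} and the upper bound in Section 5, and the lower bound in Section 6.

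\section{Background}

\subsection{The beta invariant}
A sum over $F\not\ni e$ always runs over the flats avoiding the element $e$. Let $M$ be loopless of rank $d\ge1$, and write $\mu(F)=\mu(\emptyset,F)$. The standard formula for the reduced characteristic polynomial gives
\begin{align*}
w_M(u)&:=u^d\chi_M(1/u)=(1-u)\sum_{F\not\ni e}\mu(F)u^{\rk F},\\
\bar\beta(M)&:=(-1)^{d-1}\beta(M)=\sum_{F\not\ni e}\mu(F).
\end{align*}
M\"obius inversion gives the first identity below. Applying it to each $M_G$ with $G\not\ni e$ gives the second, which is \cite[Lemma 4.1]{W}:
\begin{equation}\label{beta}
\sum_{F\not\ni e}\bar\beta(M_F)=1,\qquad w_M(u)=(1-u)\sum_{F\not\ni e}w_{M^F}(u)\bar\beta(M_F).
\end{equation}
The number $\beta(M)$ is positive if $M$ is connected and zero otherwise. It equals $\beta(M\setminus e)+\beta(M/e)$ when $e$ is not a coloop, where $\beta$ vanishes on matroids with loops \cite{Cr}. If $d\ge2$ and $\beta(M)=1$, then $M$ is the matroid of a $2$-connected graph with no $K_4$ minor \cite{Br}.

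\subsection{Characters of $SL_2$}
Put $s=v+v^{-1}$ and $[a]=(v^a-v^{-a})/(v-v^{-1})$. The elements $[a]$ with $a\ge1$ form a basis of $R=\mathbb Z[s]$, and
\[
[a][b]=[a+b-1]+[a+b-3]+\dots+[\,|a-b|+1\,].
\]
An element of $R$ is \emph{effective} if its coordinates in this basis are nonnegative. We write $\xi\succeq\eta$ if $\xi-\eta$ is effective. Products of effective elements are effective.

Define additive maps $\phi:R\to R$ and $\epsilon:R\to\mathbb Z$ by $\phi([a])=[a-1]$ and $\epsilon([a])=\delta_{a,1}$. The product rule gives $\epsilon([a][b])=\delta_{a,b}$ and
\begin{gather}
\phi(s\xi)=s\phi(\xi)+\epsilon(\xi),\label{phi1}\\
\phi([a][b])=[a-1][b]=[a][b-1]+[a-b]\qquad(a\ge b\ge1).\label{phi2}
\end{gather}
For $i\ge0$, the coefficient of $v^i$ in $\phi(\xi)$ equals its coefficient in $v^{-1}\xi$.

\subsection{Kazhdan--Lusztig polynomials}
For $d>0$, the polynomial $P_M$ has constant term $1$ and degree less than $d/2$. It is multiplicative, and it equals $1$ if $\mathcal L(M)$ is modular \cite{EPW}. Let $\tau(M)$ be its coefficient of $t^{(d-1)/2}$, which is zero for even $d$. Then $\tau(M)\ge0$ by \cite{BHMPW}. For degree reasons, $\tau$ vanishes on a direct sum of two matroids of positive rank.

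The polynomial $Z_M(t)=\sum_Ft^{\rk F}P_{M_F}(t)$ is palindromic of degree $d$ \cite{PXY}. It depends only on $\mathcal L(M)$, and this defines it also when $M$ has loops. We normalize by
\[
\hP(M)=(-v)^{-d}P_M(v^2),\quad \hZ(M)=(-v)^{-d}Z_M(v^2),\quad \hm(M)=v^{-d}m_M(v^2).
\]
Expanding the characteristic polynomials in \eqref{def}, we get for loopless $M$
\begin{equation}\label{mZ}
\hm(M)=\sum_{G\in\mathcal L(M)}|\mu(G)|\,s^{\rk G}\hZ(M_G)=\sum_{S\subseteq E}(-1)^{|S|}(-s)^{\rk S}\hZ(M/S).
\end{equation}
The last sum vanishes when there is a loop, so it computes $\hm$ for all matroids. Hence $\hm$ is multiplicative and takes values in $R$. In particular $h_p=h_{d-p}$.

If $e$ is not a coloop, then \cite[Theorem 2.8]{BV} states that
\begin{equation}\label{BV}
\hZ(M)=\hZ(M\setminus e)+\sum_{F\in\mathcal S_e}\tau(M_{F\cup e})\hZ(M^F),
\end{equation}
where $\mathcal S_e$ is the set of flats $F\not\ni e$ for which $F\cup e$ is a flat. The simplicity assumed there is harmless: if $e$ is a loop or has a parallel element, then $\mathcal S_e$ is empty and deleting $e$ preserves the lattice.

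\subsection{Parallel connections}
Let $M_1$ and $M_2$ be loopless, with $E_1\cap E_2=\{e\}$. Their parallel connection $M=M_1\vee M_2$ has as flats the sets $F$ for which each $F_i=F\cap E_i$ is a flat of $M_i$. We have $M/e=M_1/e\oplus M_2/e$, and for $F\not\ni e$,
\begin{equation}\label{par}
M^F=M_1^{F_1}\oplus M_2^{F_2},\qquad M_F=(M_1)_{F_1}\vee(M_2)_{F_2}.
\end{equation}
If $e$ is a coloop of neither $M_i$, the $2$-sum is $M_1\oplus_2M_2=M\setminus e$. See \cite[Section 7.1]{Ox}.

\section{Hodge numbers of the Morse group}
In the coordinates $y_i=1/x_i$, the chart of $Y_{\mathcal A}$ around $\infty^E$ is a cone $X\subset\mathbb C^E$, the reciprocal plane. Its stratum $U_F$ is isomorphic to the complement of $\mathcal A^F$. The reciprocal plane of $\mathcal A_F$ is a transverse slice to $U_F$, and its intersection cohomology has Poincar\'e polynomial $P_{M_F}(t^2)$ \cite[Section 3]{EPW}. Write $U=U_E$.

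Let $\ell$ be a general linear form, let $X_1=X\cap\{\ell=1\}$, and let $K=\IC_X[-d]$. By homogeneity, $X$ computes the stalk of $K$ at the vertex, and $X_1$ computes the cohomology of the Milnor fiber of $\ell$. So the Morse group in Theorem \ref{hodge} is
\[
\Phi=\mathbb H^d(X,X_1;K).
\]
It has dimension $m_M$, and the other relative groups vanish \cite[Part II, Chapter 6]{GM}. We give it the mixed Hodge structure of \cite{Sa}.

For a variety $S$, put $\theta(S)=\sum_{k,p}(-1)^k\dim\mathrm{Gr}^pH^k_c(S)\,t^p$, where $\mathrm{Gr}$ refers to the Hodge filtration. We compute $\theta$ with logarithmic forms, as Danilov and Khovanskii did for hypersurfaces in tori \cite{DK}.

\begin{lemma}\label{stratum}
We have $\theta(U)-t\,\theta(U\cap X_1)=(1+t)^d\chi_M\big(t/(1+t)\big)$.
\end{lemma}

\begin{proof}
Put $u=1/t$ and $g_M=u^{d-1}\theta(U\cap X_1)$. Since $\theta(U)=\chi_M(t)$, we must show that $c_M:=w_M(u)-g_M$ equals $w_M(1+u)$. For $d=0$ both are $1$, so assume $d\ge1$.

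Let $W_M$ be the maximal wonderful model of $\PP U$ \cite{DP}. Its boundary $D$ has a component $D_F\cong W_{M^F}\times W_{M_F}$ for each nonempty proper flat. Two components meet only if their flats are comparable. Let $L=L_M$ be the pullback of $\cO(1)$ under $W_M\to\PP X$. Then $L|_{D_F}=L_{M^F}\boxtimes\cO$, and the section $y_e$ of $L$ has divisor $\sum_{\emptyset\ne F\not\ni e}D_F$. Adding these components in order of decreasing rank gives, in $K$-theory,
\begin{equation}\label{Kth}
1-L^{-1}=\sum_{\emptyset\ne F\not\ni e}\Big[\cO_{D_F}\Big(-\sum_{F\subsetneq G\not\ni e}D_G\Big)\Big]=\sum_{\emptyset\ne F\not\ni e}\big[\cO_{W_{M^F}}\boxtimes L_{M_F}^{-1}\big].
\end{equation}

Write $\lambda(\mathcal V)=\sum_p(-u)^p[\wedge^p\mathcal V]$ and $\cE_M=(1-u)\lambda(\Omega^1(\log D))$. The residue sequence gives $\cE_M|_{D_F}=\cE_{M^F}\boxtimes\cE_{M_F}$. Let $q(L)$ be a power series in $u$ with coefficients in $\mathbb Z[L^{-1}]$. By \eqref{Kth}, Euler characteristics satisfy
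\begin{equation}\label{chi}
\chi\big(\cE_Mq(L)(1-L^{-1})\big)=\sum_{\emptyset\ne F\not\ni e}\chi\big(\cE_{M^F}q(L_{M^F})\big)\,\chi\big(\cE_{M_F}L_{M_F}^{-1}\big).
\end{equation}

For a simple normal crossing divisor $D'$, logarithmic Hodge theory \cite{De} and Poincar\'e duality give $\chi(\lambda(\Omega^1(\log D')))=u^{d-1}\theta(W_M\setminus D')$. Taking $D'=D$ yields $\chi(\cE_M)=w_M(u)$. By Bertini's theorem we may also take $D'=D+\operatorname{div}(\ell)$, whose complement is isomorphic to $U\cap X_1$. In that case $[\Omega^1(\log D')]=[\Omega^1(\log D)]+1-L^{-1}$, so
\[
g_M=\chi\big(\cE_M/(1-uL^{-1})\big).
\]

With $q=1$, equation \eqref{chi} reads $w_M=\sum_{F\not\ni e}w_{M^F}\chi(\cE_{M_F}L_{M_F}^{-1})$. By \eqref{beta} and induction, $\chi(\cE_ML^{-1})=(1-u)\bar\beta(M)$.

Next take $q=1/(1-uL^{-1})$, for which $u(1-L^{-1})q=1-(1-u)q$. Since $g_\emptyset=0$, we obtain
\[
w_M-(1-u)g_M=u(1-u)\sum_{F\not\ni e}g_{M^F}\bar\beta(M_F).
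\]
Subtract $u$ times the second identity in \eqref{beta}, and divide by $1-u$. The result is $c_M=-u\sum_{F\not\ni e}c_{M^F}\bar\beta(M_F)$. By \eqref{beta}, the polynomials $w_M(1+u)$ satisfy the same recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
By the cone formula and the hard Lefschetz theorem, $IH^d(X)=0$, and $IH^k(\PP X)$ surjects onto $IH^k(X\setminus0)=IH^k(X)$ for $k<d$. Let $H\subset\PP X$ be the hyperplane section defined by $\ell$. It is transverse to the strata, and $X_1\cong\PP X\setminus H$. The Gysin sequence gives
\[
\Phi=\operatorname{coker}\big(IH^{d-1}(\PP X)\to IH^{d-1}(X_1)\big)\subseteq IH^{d-2}(H)(-1).
\]
Thus $\Phi$ is pure of weight $d$, and it has the same Hodge numbers as $\Phi^\vee(-d)$. Poincar\'e duality on $X$ and $X_1$ gives
\begin{equation}\label{dual}
(-1)^d[\Phi^\vee(-d)]=[R\Gamma_c(X,K)]-[R\Gamma_c(X_1,K)(-1)]
\end{equation}
in the Grothendieck group of mixed Hodge structures.

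For $F\ne E$, the stalk of $K$ on $U_F$ is a quotient of the intersection cohomology of the projective reciprocal plane of $\mathcal A_F$. The latter is a summand of $H^*(W_{M_F})$, which is spanned by algebraic classes. So the stalk has type $(i,i)$ in degree $2i$. The cohomology sheaves of $K$ are constant on $U_F$, since they extend as local systems to an affine cell of $Y_{\mathcal A}$. Evaluating \eqref{dual} stratum by stratum therefore gives
\[
(-1)^d\sum_ph^{p,d-p}t^p=\sum_F\big(\theta(U_F)-t\,\theta(U_F\cap X_1)\big)P_{M_F}(t).
\]
Now apply Lemma \ref{stratum} to each $\mathcal A^F$.
\end{proof}

\section{Two positive recursions}
From now on matroids need not be realizable. For loopless $M$ and $e\in E$, define $\psi(M,e)\in R$ recursively by
\begin{equation}\label{psi}
\hZ(M/e)=\sum_{F\not\ni e}\hZ(M^F)\,\psi(M_F,e).
\end{equation}
It depends only on $\mathcal L(M)$ and the atom containing $e$. The definition imitates the nearby cycles at $\infty$ of the map $x_e:Y_{\mathcal A}\to\PP^1$, but our arguments are combinatorial.

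\begin{lemma}\label{psilemma}
Let $M$ be loopless of rank $d\ge1$, and write $\psi(M,e)=\sum_ac_a[a]$.
\begin{enumerate}
\item[(a)] We have $c_1=\tau(M)$, $c_d=\beta(M)$, and $c_a=0$ for $a>d$. If $\mathcal L(M)$ is modular, then $\psi(M,e)=\beta(M)[d]$.
\item[(b)] $\hZ(M)+s\hZ(M/e)=\sum_{F\not\ni e}\hZ(M^F)\,\phi(\psi(M_F,e))$.
\item[(c)] $\psi(M_1\vee M_2,e)=\psi(M_1,e)\psi(M_2,e)$.
\item[(d)] $\psi(M,e)=0$ if $M$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\kappa$ recursively by $\hP(M)=\sum_{F\not\ni e}\hP(M^F)\kappa(M_F,e)$. By induction, $\kappa(M,e)=-\sum_{a=1}^dc'_av^{-a}$ for some integers $c'_a$. Only $F=\emptyset$ contributes to the coefficient of $v^{-1}$, so $c'_1=\tau(M)$. Comparing the coefficients of $v^{-d}$ with \eqref{beta} gives $c'_d=\beta(M)$. In the modular case every Kazhdan--Lusztig polynomial involved is $1$, so $\kappa$ is a multiple of $v^{-d}$.

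In the sum $\hZ(M)=\sum_G(-v)^{\rk G}\hP(M_G)$, the flats containing $e$ contribute $-v\hZ(M/e)$. Hence
\begin{equation}\label{kappa}
\hZ(M)+v\hZ(M/e)=\sum_{G\not\ni e}(-v)^{\rk G}\hP(M_G)=\sum_{F\not\ni e}\hZ(M^F)\kappa(M_F,e).
\end{equation}
Subtract the image of this equation under $v\mapsto v^{-1}$, and divide by $v-v^{-1}$. This shows that the elements $\sum_ac'_a[a]$ satisfy \eqref{psi}. So $c_a=c_a'$, which proves (a). For (b), add $v^{-1}$ times \eqref{psi} to \eqref{kappa}, and use $v^{-1}[a]-v^{-a}=[a-1]$.

For (c), multiply the equations \eqref{psi} for $M_1$ and $M_2$, and use \eqref{par} and induction.

For (d), write $M=M_1\oplus M_2$ with $e\in E_1$ and $E_2\ne\emptyset$. The terms of \eqref{psi} with $F\supseteq E_2$ already sum to the left side. The other terms with $F\ne\emptyset$ vanish by induction. So the term $F=\emptyset$ vanishes too.
\end{proof}

\begin{proposition}\label{rec}
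For every loopless $M$ and $e\in E$, the element $\psi(M,e)$ is effective, and
\begin{equation}\label{receq}
\hm(M)=\sum_{F\not\ni e}\hm(M^F)\,\phi(\psi(M_F,e)).
\end{equation}
Consequently $\hm(M)$ is effective and $h_0(M)=0$. If $d\ge2$, then $h_1(M)=\beta(M)$.
\end{proposition}

\begin{proof}
Let $B_a$ be the binary projective geometry of rank $a$. It is connected and modular, so Lemma \ref{psilemma} gives
\[
\beta(B_a)\,c_a=\epsilon\big(\psi(M,e)\psi(B_a,e)\big)=\tau(M\vee B_a)\ge0.
\]
Hence $c_a\ge0$ for all $a$.

In \eqref{mZ}, pair each $S\subseteq E\setminus e$ with $S\cup e$. The pair cancels if $S$ spans $e$. What remains is
\[
\hm(M)=\sum_{G\not\ni e}|\mu(G)|\,s^{\rk G}\big(\hZ(M_G)+s\hZ(M_G/e)\big).
\]
Applying Lemma \ref{psilemma}(b) to $M_G$ and exchanging the sums gives \eqref{receq}. By induction, $\hm(M)$ is effective and has degree at most $d-2$ in $v$. Only $F=\emptyset$ contributes to that degree, and for $d\ge2$ its contribution is $\beta(M)$.
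\end{proof}

\begin{proposition}\label{del}
If $M$ is loopless and $e$ is not a coloop, then
\[
\hm(M)=\hm(M\setminus e)+s\,\hm(M/e)+\sum_{F\in\mathcal S_e}\tau(M_{F\cup e})\hm(M^F).
\]
In particular, $\hm(M)\succeq\hm(M\setminus e)+s\,\hm(M/e)$.
\end{proposition}

\begin{proof}
In \eqref{mZ}, the sets $S$ containing $e$ contribute $s\,\hm(M/e)$. For the other sets, $e$ is not a coloop of $M/S$, so \eqref{BV} gives
\[
\hZ(M/S)=\hZ((M\setminus e)/S)+\sum_{S\subseteq F\in\mathcal S_e}\tau(M_{F\cup e})\hZ(M^F/S).
\]
Multiply by $(-1)^{|S|}(-s)^{\rk S}$ and sum over $S$.
\end{proof}

Part (c) of the next corollary follows the argument given for $P_M$ in \cite[Section 3]{BV}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If $M$ has rank $d\ge2$, then $\hm(M)\succeq\beta(M)s^{d-2}$.
\item[(b)] If $M$ is connected and $N$ is a connected minor of rank at least two, then $\hm(M)\succeq s^{\rk M-\rk N}\hm(N)$.
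\item[(c)] $\hm(M_1\oplus_2M_2)=\hm(M_1\vee M_2)-s\,\hm(M_1/e)\hm(M_2/e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{rec} gives (a) if $d=2$ or $M$ is disconnected. Otherwise use Proposition \ref{del} and induction on $|E|$.

For (b), we can pass from $M$ to $N$ by removing one element at a time while staying connected \cite[Section 4.3]{Ox}. Apply Proposition \ref{del} at each step.

For (c), apply Proposition \ref{del} to $M_1\vee M_2$. For $F\in\mathcal S_e$, the contraction by $F\cup e$ is the direct sum of the matroids $(M_i)_{F_i\cup e}$. Both have positive rank, because $e$ is not a coloop of $M_i$. So all the coefficients $\tau$ vanish.
\end{proof}

\section{Specialization and the upper bound}
For a matroid $N$ on $E$ and a subset $A\subsetneq E$, define
\[
\Psi(N,A)=\sum_{k\ge0}(-1)^k\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_k\subseteq A}\ \prod_{j=0}^k\hm(N|F_{j+1}/F_j),\qquad F_{k+1}=E.
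\]
This plays the role of the relative $g$-polynomial of Braden and MacPherson \cite{BM}.

\begin{lemma}\label{Psi}
The element $\Psi(N,A)$ is effective.
\end{lemma}

\begin{proof}
Since $\hm$ vanishes on matroids with loops, we may assume that $N$ is loopless and sum only over chains of flats. Choose $e\notin A$, and expand the last factor of each product by \eqref{receq}. This gives $\Psi(N,A)=\sum_{G\not\ni e}\Psi_G\,\phi(\psi(N_G,e))$, where $\Psi_G$ is the same alternating sum with $F_k\subseteq A\cap G$ and $F_{k+1}=G$.

If $G\not\subseteq A$, then $\Psi_G=\Psi(N^G,A\cap G)$ is effective by induction on $|E|$. If $\emptyset\ne G\subseteq A$, then each chain with $F_k\ne G$ cancels the chain obtained by appending $G$, so $\Psi_G=0$. Finally, $\Psi_\emptyset=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Let $\nu$ be a height function inducing the subdivision. For $x\in\mathbb R^E/\mathbb R\mathbf 1$, let $M[x]$ be the matroid formed by the bases $B$ that maximize $\sum_{i\in B}x_i-\nu(B)$. We may take $\nu$ rational. After subtracting a linear function and scaling, we may assume that $\nu$ is integral and $N=M[0]$.

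For a face $Q$ of the subdivision, put $C_Q=\{x:Q\subseteq\mathcal P(M[x])\}$. Every edge of the subdivision is a translate of some $\mathbf e_i-\mathbf e_j$. So the nonempty polyhedron $C_Q$ is cut out by inequalities $x_i-x_j\le c$ with $c\in\mathbb Z$. It is therefore a subcomplex of the triangulation defined by the hyperplanes $x_i-x_j\in\mathbb Z$.

Represent each vertex of this triangulation by the integer vector with largest coordinate $0$. Each simplex $\sigma$ then has vertices
\[
x,\ x+\mathbf e_{F_1},\ \dots,\ x+\mathbf e_{F_k},\qquad\emptyset\ne F_1\subsetneq\dots\subsetneq F_k\subseteq A_x:=\{i:x_i<0\},
\]
for a unique vertex $x$ and a unique chain, and all such data occur. The matroid on the relative interior of $\sigma$ is $M[\sigma]=\bigoplus_jM[x]|F_{j+1}/F_j$.

Choose an integer $r$ so large that the polytope $\Pi=\{x:x_i-x_j\le r\text{ for all }i,j\}$ meets every $C_Q$. The simplex above lies in $\Pi$ exactly when $x$ does. Each $C_Q\cap\Pi$ is a compact convex subcomplex, so it has Euler characteristic $1$. Evaluating at a point in the relative interior of each $Q$, we get the identity of indicator functions
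\[
1_{\mathcal P(M)}=\sum_{\sigma\subseteq\Pi}(-1)^{\dim\sigma}1_{\mathcal P(M[\sigma])}.
\]

The invariants $\chi$ and $P$, extended by zero to matroids with loops, respect linear relations among such indicator functions. So do convolutions of invariants with this property \cite{AS}, and hence so does $\hm$. Grouping the simplices by $x$, we obtain
\[
\hm(M)=\sum_{x\in\Pi}\Psi(M[x],A_x),
\]
where $x$ runs over the vertices of the triangulation in $\Pi$. The term $x=0$ is $\hm(N)$, and the other terms are effective by Lemma \ref{Psi}. Thus $\hm(M)\succeq\hm(N)$, which is the first assertion. The second follows because $\mathcal P(M^F\oplus M_F)$ is a face of $\mathcal P(M)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{bounds}]
The function $B\mapsto d-\rk_MB$ induces a regular matroid subdivision of $\mathcal P(U_{d,n})$ that has $\mathcal P(M)$ as a face \cite{Sp,JS}. (It is used to bound other valuations in \cite{Cyc}.) So $h_p(M)\le h_p(U_{d,n})$.

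To evaluate the bound, put $\delta_M=(-1)^d(1+t)^d\chi_M(t/(1+t))$. Inverting \eqref{def} in the incidence algebra gives $\delta_M=\sum_Fm_{M^F}(t)Q_{M_F}(t)$. Here $Q$ is the inverse Kazhdan--Lusztig polynomial, which in positive rank has degree less than half the rank \cite{GX}. For $U_{d,n}$, only $F=\emptyset$ and $F=E$ contribute. So in degrees at least $d/2$, the polynomial $m_{U_{d,n}}(t)$ agrees with
\[
\delta_{U_{d,n}}=\sum_{j=0}^{d-1}\binom{n-d-1+j}{j}(1+t)^j .
\]
The coefficient of $t^q$ here is $\binom{n-d-1+q}{q}\binom{n-1}{d-1-q}$. Taking $q=d-p$ gives the stated value.

If $m_M=m_{U_{d,n}}$, then all coefficients agree, so $\beta(M)=h_1(M)=\binom{n-2}{d-1}$. For any order on $E$, the number $\beta(M)$ counts the bases of internal activity one and external activity zero. Such a basis contains the first element and omits the second. Hence all $\binom{n-2}{d-1}$ sets of size $d$ with this property are bases. The order was arbitrary, so $M$ is uniform.
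\end{proof}

\section{The lower bound}
We identify graphs with their matroids. For $\xi\in R=\mathbb Z[s]$, let $\xi(z)$ be the same polynomial in a new variable $z$. Define a $\mathbb Z[s]$-linear map $\langle\,\cdot\,\rangle:\mathbb Z[s,z]\to R$ by $\langle\xi(z)\rangle=\phi(\xi)$, and put
\[
A(M,e)=\sum_{F\not\ni e}\hm(M^F)\cdot\psi(M_F,e)(z).
\]
By \eqref{receq}, \eqref{par}, \eqref{phi1} and Lemma \ref{psilemma},
\begin{equation}\label{A}
\begin{gathered}
\hm(M)=\langle A(M,e)\rangle,\qquad A(M_1\vee M_2,e)=A(M_1,e)A(M_2,e),\\
\langle(z-s)A(M,e)\rangle=\sum_{F\not\ni e}\hm(M^F)\tau(M_F)\succeq0 .
\end{gathered}
\end{equation}

Let $T_k=K_{1,1,k}$. It consists of $k$ triangles, the \emph{pages}, glued along one edge, the \emph{spine}. A triangle has $A=z$. Hence $A(T_k,\text{spine})=z^k$, and
\[
\hm(T_k)=f_k:=\phi(s^k).
\]
By \eqref{phi1}, $f_k=\sum_{2j<k}C_js^{k-1-2j}$, where the numbers $C_j=\epsilon(s^{2j})=1,1,2,5,14,\dots$ are the Catalan numbers.

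For $1\le p\le d/2$, the coefficient of $v^{d-2p}$ in $f_{d-1}$ is $\binom{d-1}{p-1}$. The value of $f_{d-1}$ at $v=1$ is $2^{d-1}-\binom{d-1}{\lfloor(d-1)/2\rfloor}$. So we must prove that $\hm(M)\ge f_{d-1}$, where $\ge$ compares the coefficients of the powers of $v$.

Let $D_{a,b}$ be the triangle $\{e,e_1,e_2\}$ with the spines of $T_a$ and $T_b$ glued to $e_1$ and $e_2$.

\begin{lemma}\label{D}
We have
\[
A(D_{a,b},e)=z^{a+b+1}+f_{a+b}(z)+z^b\big(f_a-f_a(z)\big)+z^a\big(f_b-f_b(z)\big).
\]
For $b\in\{0,1\}$, this equals $z^{a+b+1}+f_{a+b}+b(z-s)f_a$.
\end{lemma}

\begin{proof}
Write $D=D_{a,b}$. A flat avoiding $e$ contains at most one of $e_1,e_2$. If it contains neither, it is independent, so it contributes to $A$ only if it is empty. If it contains $e_1$, its contraction is disconnected unless it contains all of $T_a$. The flats containing $T_a$ contribute $f_az^b$. By symmetry,
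\[
A(D,e)=\psi(D,e)(z)+f_az^b+f_bz^a .
\]
It therefore suffices to show that $A(D,e)|_{z=s}=f_{a+b}+s^{a+b+1}$. By \eqref{mZ} and \eqref{psi},
\[
A(D,e)|_{z=s}=\sum_{G\not\ni e}|\mu(G)|\,s^{\rk G}\hZ(D_G/e).
\]

The simplification of $D/e$ is $T_{a+b}$, in which $G$ spans a flat $H$ of the same rank. If $H$ avoids the spine, it comes only from $G=H$. Otherwise $H$ consists of the spine, $i$ pages of $T_a$ and $j$ pages of $T_b$, and $|\mu(H)|=2^{i+j}$. Such an $H$ comes from $2^j$ flats $G\ni e_1$, each with $|\mu(G)|=2^i$, and from $2^i$ flats $G\ni e_2$, each with $|\mu(G)|=2^j$.

Thus the flats avoiding $e_2$ contribute $\hm(T_{a+b})=f_{a+b}$, by \eqref{mZ}. The contraction of $T_{a+b}$ by a flat containing the spine has a Boolean lattice. So the flats containing $e_2$ contribute
\[
\sum_l\binom{a+b}l2^ls^{l+1}(-s)^{a+b-l}=s^{a+b+1}.
\]
The last assertion follows from $f_0=0$, $f_1=1$ and \eqref{phi1}.
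\end{proof}

\begin{lemma}\label{triangle}
Glue the spine of $T_c$ to the edge $e$ of $D_{a,b}$. Then $\hm(D_{a,b}\vee T_c)\succeq f_{a+b+c+1}$, and the two sides differ if $a,b\ge1$.
\end{lemma}

\begin{proof}
By \eqref{A} and Lemma \ref{D}, the difference is $\Theta(s^a,s^b,s^c)$, where
\begin{align*}
\Theta(\xi,\eta,\omega)={}&\phi\big(\phi(\xi\eta)\omega\big)-\phi\big(\phi(\xi)\eta\omega\big)+\phi(\xi)\phi(\eta\omega)\\
&+\phi(\eta)\phi(\xi\omega)-\phi\big(\phi(\eta)\xi\omega\big).
\end{align*}
This is trilinear, and symmetric in $\xi$ and $\eta$. So it is enough to consider $\Theta([i],[j],[k])$ with $i\ge j$. By \eqref{phi2}, the first two terms cancel, and
\[
\Theta([i],[j],[k])\succeq[i-1][j-1][k]-\sum_l[j-1-l],
\]
where $[l]$ runs over the constituents of $[i][k]$ with $l\le j-2$. For each such $l$, the element $[l+1]$ occurs in $[i-1][k]$, and $[j-1-l]$ occurs in $[j-1][l+1]$. So the right side is effective.

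If $i,j\ge2$, the right side contains $[i+j+k-4]$, since $i+j+k-4>j-2$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{square}
If a connected matroid $M$ of rank $d$ has $M_0=D_{2,2}\oplus_2D_{2,2}$ as a minor, then $\hm(M)\ge f_{d-1}$ and $\hm(M)\ne f_{d-1}$.
\end{lemma}

\begin{proof}
The matroid $M_0$ has rank $11$. By Corollary \ref{cor}(c) and Lemma \ref{D},
\begin{align*}
\hm(M_0)&=\big\langle(z^5-z^3+2sz^2+z)^2\big\rangle-sf_4^2\\
&=f_{10}-2f_8+3f_6-2f_4+f_2+4s(f_7-f_5+f_3)+4s^2f_4-sf_4^2\\
&=sg,\qquad\text{where } g=s^8+2s^6+5s^4+13s^2+25 .
\end{align*}
Corollary \ref{cor}(b) gives $\hm(M)\succeq s^{d-10}g$. For $i\ge0$, the coefficient of $v^i$ in $s^{d-10}g-f_{d-1}$ equals its coefficient in $s^{d-10}(g-v^{-1}s^9)$. We have
\[
g-v^{-1}s^9=v^6+9v^4+35v^2+65-7v^{-2}-39v^{-4}-26v^{-6}-8v^{-8}-v^{-10}.
\]
Let $c_i$ be the coefficient of $v^i$ in $s^{d-10}$. For $i\ge0$ we have $c_{i-2}\ge c_{i+2}$ and $c_i\ge c_{i+2}\ge c_{i+4}\ge\cdots$. So the coefficient in question is at least $(35+65-81)c_{i+2}\ge0$. Negative $i$ follow by symmetry. Equality fails because, at $v=1$, we have $s^{d-10}g=541\cdot2^{d-10}>2^{d-1}$.
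\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{bounds}]
The graph $T_{d-1}$ attains the bound. So does $K_{2,d-1}=T_1\oplus_2T_{d-2}$ for $d\ge3$, by Corollary \ref{cor}(c).

If $\beta(M)\ge2$, then Corollary \ref{cor}(a) gives $h_p(M)\ge2\binom{d-2}{p-1}\ge\binom{d-1}{p-1}$ for $p\le d/2$, with strict inequality for $p=1$. So we may assume that $\beta(M)=1$ and that $M$ is simple.

Let $\Gamma$ be a simple $2$-connected graph with no $K_4$ minor, and let $k$ assign a nonnegative integer weight to each edge. Form $G=\Gamma(k)$ by gluing the spine of $T_j$ to each edge of weight $j$, and let $d$ be the rank of $G$. We claim that $\hm(G)\ge f_{d-1}$, with equality only if $G$ is $T_{d-1}$ or $K_{2,d-1}$. The case $k=0$ finishes the proof. We use induction on the number of vertices of $\Gamma$.

If $\Gamma$ is a triangle, Lemma \ref{triangle} applies. Equality forces two of the weights to vanish, and then $G=T_{d-1}$.

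Now let $\Gamma$ have at least four vertices. It is a spanning subgraph of a graph built by gluing triangles along edges \cite[Section 7.3]{Di}. Hence it has two nonadjacent vertices of degree two. By $2$-connectivity, some cycle contains both vertices, and so contains the four edges at them. If these four edges all have weight at least two, then $G$ has as a minor the $4$-cycle with all weights equal to two. This is $M_0$, and Lemma \ref{square} applies.

Otherwise some vertex $w$ of degree two has edges of weights $a\ge b$ with $b\le1$. Let $x,y$ be its neighbors, and let $N$ be $(\Gamma-w)(k)$ with an extra edge $e=xy$. Then $G=D_{a,b}\oplus_2N$.

Let $G'$ be the simplification of $T_{a+b+1}\vee N$, glued along the spine and $e$. It has rank $d$. It has the form $\Gamma'(k')$, where $\Gamma'$ is the smaller graph obtained from $\Gamma-w$ by adding $xy$ if it is absent. This $\Gamma'$ is a $2$-connected minor of $\Gamma$, so the induction hypothesis applies to $G'$. Corollary \ref{cor}(c), equation \eqref{A} and Lemma \ref{D} give
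\begin{equation}\label{move}
\hm(G)-\hm(G')=f_{a+b}\big(\hm(N)-s\,\hm(N/e)\big)+bf_a\big\langle(z-s)A(N,e)\big\rangle .
\end{equation}
This is effective by Proposition \ref{del} and \eqref{A}. Hence $\hm(G)\ge\hm(G')\ge f_{d-1}$.

Suppose that equality holds. Since $G'$ contains a triangle, $G'=T_{d-1}$. If $a+b\ge1$, then $xy$ lies in two triangles of $G'$, so it is the spine. In that case $N$ simplifies to some $T_c$ with $c\ge1$ and spine $xy$, so $\hm(N/e)=0$. The right side of \eqref{move} is then at least $f_{a+b}f_c\ne0$, a contradiction.

Therefore $a=b=0$, and $G$ is either $T_{d-1}$ or $T_{d-1}$ with $xy$ removed. In the second case $xy$ is the spine, because $G$ is $2$-connected. So $G=K_{2,d-1}$.
\end{proof}

\begin{remark}
The lower bound does not hold for the coefficients of the powers of $s$. Indeed, $\hm(D_{2,2}\vee T_2)=s^6+2s^4+4s^2+4$, while $f_7=s^6+s^4+2s^2+5$. We do not know whether Theorem \ref{special} extends to all rank-preserving weak maps.
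\end{remark}

\end{document}
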